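\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Ga{\mathbf{G}_a}
\def\Gm{\mathbf{G}_m}
\def\rmh{\mathrm{h}}
\def\Nv{\mathcal{N}_v}
\def\calB{\mathcal{B}}
\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}
\def\calZ{\mathcal{Z}}
\def\vol{\mathrm{vol}\,}
\def\Gbar{\overline{\Gamma}}

\newtheorem{problem}{\indent Problem}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{corollary}{\indent Corollary}

\begin{document}

\begin{center}
{\Large\bf Sharpening the parameter $B'$ in complex\\[1mm]
and $p$--adic linear forms in logarithms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Let $\alpha_1,\dots,\alpha_n$ be nonzero elements of a number field of degree $D$, let $\Omega$ be the product of their heights (each taken to be at least $1$), and let $\xi\ne1$ belong to the group which they generate. At a place $v$ of norm $\Nv$, we prove that $-\log|\xi-1|_v$ is at most $\kappa^n(\Nv/\log\Nv)\,\Omega\log(\Nv+\rmh(\xi)/\Omega)$, with an effective constant $\kappa$ depending only on $D$. Inside the logarithm, the height of $\xi$ is divided by all the heights, whereas the estimates of Matveev and Yu divide it by only one of them. This solves a problem of Bugeaud on $p$--adic linear forms, with $\kappa^n$ in place of the requested constant $\kappa^nn^{3n}$.

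\medskip
\noindent{\small AMS Classification: Primary 11J86. Secondary 11D61, 11H06}

\section{The problem and the main result}

Let $K$ be a number field of degree $D$. For a place $w$ of $K$, let $|\cdot|_w$ be the absolute value which extends the ordinary or the $p$--adic absolute value of $\Q$. We fix a place $v$. We set $\Nv=2$ if $v$ is infinite; otherwise $\Nv$ is the norm of the corresponding prime ideal. When $v$ lies above $p$, we write $\mathrm v_p(x)=-\log|x|_v/\log p$. Let $\rmh$ be the absolute logarithmic height. Given $\alpha_1,\dots,\alpha_n\in K^\times$ and $b_1,\dots,b_n\in\Z$, put
$$
\xi=\alpha_1^{b_1}\cdots\alpha_n^{b_n},\qquad h_i=\max\{1,\rmh(\alpha_i)\},\qquad \Omega=h_1\cdots h_n
$$
and $B=\max\{3,|b_1|,\dots,|b_n|\}$. We always suppose $\xi\neq1$. The letters $\kappa,\kappa_1,\kappa_2,\dots$ stand for effectively computable constants $\ge 2$ which depend on $D$ alone.

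\medskip
Our aim is to answer the following question of Bugeaud \cite[Problem 1.5]{Bu}.

\begin{problem}\label{Pb}
Suppose that $v$ lies above $p$, that $n\ge2$ and that $|b_n|=1$. Prove that
$$
\mathrm v_p(\xi-1)<\kappa^n\,n^{3n}\,p^D\,\Omega\,\log\max\{3,B/h_n\}.
$$
\end{problem}

The division of $B$ by $h_n$ goes back to Fel'dman \cite{Fe} and Baker \cite{Ba73}. It is this feature which produces effective power savings over Liouville's inequality; many examples are collected in \cite{Bu}. It is known in two shapes, namely (for $n\ge2$)
$$
B'=\max_{j<n}\Bigl\{3,\ \frac{|b_n|}{h_j}+\frac{|b_j|}{h_n}\Bigr\}
\qquad\hbox{and}\qquad
B''=\max_{j\le n}\Bigl\{3,\ \frac{|b_j|h_j}{h_n}\Bigr\}.
$$
At an infinite place, $-\log|\xi-1|_v$ is at most $\kappa^nn^{3n}\Omega\log B'$ by the work of Waldschmidt \cite{Wa}, and at most $\kappa^n\Omega\log B''$ by the work of Matveev \cite{Ma}. At a finite place, the theorem of Yu \cite{Yu} leads to a bound of the second kind (see \cite[Theorem 4.2.1]{EG}), and it gives the inequality of Problem \ref{Pb} under the extra assumption $B>\kappa^n\Omega$ (see \cite[Theorem 1.3]{Bu}). For two $p$--adic logarithms, Bugeaud and Laurent \cite{BL} obtained a bound with $(\log B')^2$, and Chim \cite{Ch} removed the square, as Gouillon \cite{Go} had done in the complex case.

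\medskip
We shall prove a single estimate, valid at all places.

\begin{theorem}\label{Th}
One has
$$
\log|\xi-1|_v\ \ge\ -\kappa_1^n\,\frac{\Nv}{\log\Nv}\,\Omega\,\log\Bigl(\Nv+\frac{\rmh(\xi)}{\Omega}\Bigr).
$$
\end{theorem}

The quotient $\rmh(\xi)/\Omega$ never exceeds $n\min\{B',B''\}$, and for $n\ge3$ it may be much smaller. For instance, if all the $h_i$ are equal to $h$ and if $B$ is of the order of $h^{n-1}$, then it stays bounded as $h\to\infty$, while $B'$ is of the order of $h^{n-2}$. The first corollary combines Matveev's dependence on $n$ with the parameter $B'$, and settles Problem \ref{Pb}.

\begin{corollary}\label{Cor1}
Let $n\ge2$.

{\rm(a)} At every place, $\log|\xi-1|_v\ge-\kappa_2^n\,\Nv\,\Omega\log B'$.

{\rm(b)} If $v$ lies above $p$ and $|b_n|=1$, then
$$
\mathrm v_p(\xi-1)<\kappa_2^n\,\frac{p^D}{\log p}\,\Omega\,\log\max\{3,B/h_n\}.
$$
\end{corollary}

Next, let $S$ be a set of $s$ places of $K$ containing the infinite ones, and let $R_S$ be the $S$--regulator. Let $P$ be the third largest norm of a finite place in $S$, with $P=2$ if $S$ has fewer than three finite places.

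\begin{corollary}\label{Cor2}
Let $\alpha,\beta\in K^\times$ and $h_0=\max\{1,\rmh(\alpha),\rmh(\beta)\}$. If $x,y$ are $S$--units with $\alpha x+\beta y=1$, then
$$
\max\{\rmh(x),\rmh(y)\}\le(\kappa_3s)^{2s}\,P\,R_S\,h_0 .
$$
\end{corollary}

This removes the factor $1+\log^*R_S/\log^*P$, where $\log^*=\max\{1,\log\}$, from the bound of Le Fourn \cite{LF}, which refines those of \cite{BGy,GY}; see \cite{Gy} for a survey. Bombieri's method \cite{Bo,Bu98}, which also relies on the geometry of numbers, avoids $\log R_S$ at the cost of replacing $h_0$ by a quantity at least as large as $R_S$. An effective form of Vojta's conjecture has just been announced (see the account in \cite{Kr}). Inequalities of that type go much further for unit equations, but their error term $\epsilon\,\rmh(\xi)$ does not give a bound logarithmic in $\rmh(\xi)$, and we make no use of them. Unlike \cite{Ma,Yu}, we do not compute the constants, and we make no attempt to obtain a good dependence on $D$.

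\medskip
{\bf Outline of the proof.} We use Baker's method with Fel'dman's binomial polynomials and a Kummer descent \cite{Ba77}. The general arrangement, in which one works with small logarithms only and interrupts the descent by a zero estimate, is due to Matveev \cite{Ma} and Yu \cite{Yu}; see also \cite{Ne}. The new ingredient is the choice of the derivations. Instead of building them from the exponents $b_i$, we take short integral linear forms vanishing at $\log\xi$, on a lattice which satisfies a minimality condition (Lemma \ref{L:forms}).

Section \ref{S:tools} gathers the auxiliary results. In \S\ref{S:lattice} we replace the $\alpha_i$ by a lattice of logarithms and we state the corresponding estimate, Proposition \ref{P:main}. Its proof occupies \S\S\ref{S:param}--\ref{S:zero}: choice of the parameters, construction of the auxiliary functions, extrapolation, descent and zero estimate. Theorem \ref{Th} is deduced in \S\ref{S:main}, and the corollaries in \S\ref{S:cor}.

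\section{Tools}\label{S:tools}

We embed $K$ in the completion $\C_v$ of an algebraic closure of $K_v$, whose absolute value is written $|\cdot|$. For a power series $f$ we put $f^{[k]}=f^{(k)}/k!$. We shall use several times that $x\mapsto x\log(e+y/x)$ is increasing on $]0,\infty[$ for each $y\ge0$.

\subsection{Heights}

With $d_w=[K_w:\Q_w]/D$, we have for $x\in K^\times$
$$
\rmh(x)=\sum_wd_w\log\max\{1,|x|_w\}=\frac12\sum_wd_w\bigl|\log|x|_w\bigr|.
$$
Liouville's inequality states that every nonzero algebraic $x\in\C_v$ satisfies
\begin{equation}\label{E:Liouville}
\log|x|\ge-[\Q(x):\Q]\,\rmh(x).
\end{equation}
We choose $\kappa_4$ at least equal to the number $w_K$ of roots of unity in $K$, and such that $\kappa_4\rmh(x)\ge1$ whenever $x\in K^\times$ is not a root of unity. The following form of Siegel's lemma is a consequence of \cite[Theorem 2.9.19]{BG}.

\begin{lemma}\label{L:Siegel}
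Consider $M$ homogeneous linear equations over $K$ in $M'\ge2DM$ unknowns. If each nonzero row of coefficients has absolute logarithmic projective height at most $h$, where $h\ge0$, then there is a nonzero solution in rational integers of absolute value at most $\sqrt{M'}\,e^h$.
\end{lemma}

\subsection{Normed lattices}

By a {\it normed lattice} we mean a free $\Z$--module $\Lambda$ of finite rank $r\ge1$, with a norm on $\Lambda_\R=\Lambda\otimes\R$ such that $\|\lambda\|\ge1$ for all nonzero $\lambda\in\Lambda$. Volumes are normalized so that $\Lambda$ has covolume $1$. If $\calB$ is the unit ball, we put
$$
\Theta(\Lambda)=\frac{2^r}{r!\,\vol\calB},\qquad\Theta^*(\Lambda)=\max\{1,\Theta(\Lambda)\}.
$$
Sublattices carry the induced norm, and linear forms the operator norm. A sublattice $\Lambda'$ is {\it primitive} if $\Lambda/\Lambda'$ has no torsion, and $\lambda\ne0$ is primitive if $\Z\lambda$ is. Recall Brunn's theorem: for a nonzero linear form $\phi$, the volume of the section $\calB\cap\{\phi=t\}$ is a nonincreasing function of $|t|$. For the theorems of Minkowski and Mahler we refer to \cite{Ca}.

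\begin{lemma}\label{L:lattice}
Let $\Lambda$ be a normed lattice of rank $r$.

{\rm(a)} One has $\Theta^*(\Lambda)\le r!\,\Theta(\Lambda)$. For $L>0$, the number of $\lambda\in\Lambda$ with $\|\lambda\|\le L$ lies between $L^r/(r!\,\Theta(\Lambda))$ and $(2L+1)^r$.

{\rm(b)} If $r\ge2$ and $\phi:\Lambda\to\Z$ is a nonzero linear form, then $\Theta(\ker\phi)\le r\|\phi\|\,\Theta(\Lambda)$.

{\rm(c)} There is a basis $\omega_1,\dots,\omega_r$ of $\Lambda$ such that every $x=\sum x_i\omega_i\in\Lambda_\R$ satisfies $|x_i|\,\|\omega_i\|\le4^r\|x\|$ for $1\le i\le r$.
\end{lemma}

\begin{proof}
(a) Minkowski's first theorem gives $\vol\calB\le2^r$, that is, $r!\,\Theta(\Lambda)\ge1$. By averaging, some translate of $(L/2)\calB$ contains at least $(L/2)^r\vol\calB$ lattice points; subtracting one of them from the others yields the lower bound. The upper bound holds because the open balls of radius $1/2$ around the lattice points are disjoint.

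(b) We may suppose $\phi$ surjective. If $\calB'$ is the unit ball of $\ker\phi$, Brunn's theorem gives $\vol\calB\le2\|\phi\|\,\vol\calB'$, which is the assertion.

(c) By John's theorem there is a Euclidean norm with $\|x\|\le\|x\|_2\le\sqrt r\,\|x\|$. An LLL--reduced basis satisfies $|x_i|\,\|\omega_i\|_2\le(3/\sqrt2)^r\|x\|_2$ by \cite[Theorem 5.1]{Bab}, and $\sqrt r\,(3/\sqrt2)^r\le4^r$.
\end{proof}

The next lemma is the source of the division by $\Omega$.

\begin{lemma}\label{L:forms}
Let $\Lambda$ be a normed lattice of rank $r=m+1\ge2$ and let $\lambda_0\in\Lambda$ be primitive. Suppose that $\Theta(\Lambda')\ge\Theta(\Lambda)$ for every primitive sublattice $\Lambda'$ of rank $m$ containing $\lambda_0$. Then there are linearly independent forms $\phi_1,\dots,\phi_m:\Lambda\to\Z$ with
$$
\phi_i(\lambda_0)=0\quad\hbox{and}\quad\|\phi_i\|\le r^{3r}\,\frac{\|\lambda_0\|}{\Theta^*(\Lambda)}\qquad(1\le i\le m).
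$$
\end{lemma}

\begin{proof}
The integral forms vanishing at $\lambda_0$ make up the dual of $\Lambda/\Z\lambda_0$. By the hypothesis and Lemma \ref{L:lattice}(b), each nonzero one has norm at least $1/r$.

Let $\overline\calB$ be the image of $\calB$ in $\Lambda_\R/\R\lambda_0$. Above a point of quotient norm $t\le1$, the fibre of $\calB$ has length at least $2(1-t)/\|\lambda_0\|$, the unit of length being $\lambda_0$. The mean value of $1-t$ on $\overline\calB$ is $1/r$. Hence
$$
\vol\overline\calB\le\frac r2\,\|\lambda_0\|\,\vol\calB=\frac{2^m\|\lambda_0\|}{m!\,\Theta(\Lambda)}\cdotp
$$
The unit ball of the dual is the polar body of $\overline\calB$. By Mahler's inequality its volume is at least $4^m/(m!^2\,\vol\overline\calB)$. By Minkowski's second theorem, the product of the $m$ successive minima of the dual is therefore at most $m!\,\|\lambda_0\|/\Theta(\Lambda)$. The largest minimum is at most $r^{m-1}$ times this number, and Lemma \ref{L:lattice}(a) completes the proof.
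\end{proof}

\subsection{Binomial polynomials}

Let $H$ be a positive integer and let $\delta$ be the least common multiple of $1,\dots,H$, so that $\delta\le4^H$. For $\sigma=uH+b$ with $0\le b<H$, the polynomial
$$
\Delta_\sigma(z)=\binom zH^{u}\binom zb
$$
has degree $\sigma$. The following properties are classical (see \cite{Ma} and \cite[Chapter 9]{Wa}).

\begin{lemma}\label{L:Delta}
Let $0\le\sigma\le T$ and $k\ge0$.

{\rm(a)} For $z\in\Z$, the number $\delta^k\Delta_\sigma^{[k]}(z)$ is an integer.

{\rm(b)} For $z\in\C$ of modulus at most $Z$, the modulus of $\Delta_\sigma^{[k]}(z)$ is at most $e^{T+H}\bigl(1+(Z+1)/H\bigr)^T$.

{\rm(c)} If $v$ is finite, $E\ge1$ and $z\in\C_v$ with $|z|\le E$, then $|\Delta_\sigma^{[k]}(z)|\le(2E)^T$.
\end{lemma}

\begin{proof}
For $1\le i\le H$ we have $\binom{\delta y}{i}=\frac{\delta y}i\prod_{1\le l<i}\bigl(\frac{\delta y}l-1\bigr)\in\Z[y]$. Vandermonde's identity then gives $\Delta_\sigma(z+\delta y)\in\Z[y]$, which is (a). For $b\le H$, the modulus of $\binom zb$ on the disc of radius $Z+1$ is at most $(Z+1+H)^b/b!\le e^H(1+(Z+1)/H)^b$, and (b) follows by Cauchy's inequalities. Finally (c) follows from $|b!|\ge p^{-b/(p-1)}\ge2^{-b}$.
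\end{proof}

\subsection{An approximate Schwarz lemma}

\begin{lemma}\label{L:Schwarz}
Let $X,\mu$ be positive integers and let $E\ge50$. Put $(R_0,R)=(2X,4EX)$ if $v$ is infinite and $(R_0,R)=(1,E)$ if $v$ is finite. Let $f$ be a power series over $\C_v$, convergent and bounded by $\calM$ on $|x|\le R$, such that
$$
|f^{[l]}(i)|\le E^{-5X\mu}\calM\qquad(0\le i<X,\ 0\le l<\mu).
$$
Then $|f(x)|\le3E^{-X\mu}\calM$ for $|x|\le R_0$.
\end{lemma}

\begin{proof}
Let $\ell_0,\dots,\ell_{X-1}$ be the Lagrange polynomials of the nodes $0,\dots,X-1$. Let $g_i$ be the Taylor polynomial of degree $<\mu$ of $f/\ell_i^\mu$ at $i$, and put $g=\sum\ell_i^\mu g_i$. Then $f-g$ is divisible by $\prod_i(x-i)^\mu$.

For $l<\mu$, the coefficient of $y^l$ in $\ell_i(i+y)^{-\mu}=\prod_{i'\ne i}(1+y/(i-i'))^{-\mu}$ has absolute value at most $2^{X\mu}$. To see this, use Cauchy's inequality on $|y|=1/2$ if $v$ is infinite, and $|i-i'|\ge1/X$ if $v$ is finite. On $|x|\le R$ we have $|x-i|\le5EX\le(10E)^X$. We also have $|\ell_i(x)|\le(30E)^X$ there, since the denominator of $\ell_i$ is $\pm\, i!\,(X-1-i)!$. Hence, on this disc,
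$$
|g(x)|\le X\mu^2(600E^2)^{X\mu}E^{-5X\mu}\calM\le E^{-X\mu}\calM .
$$
So $f-g$ is bounded by $2\calM$. Each $|x-i|$ is at least $E$ times larger at radius $R$ than on $|x|\le R_0$. The maximum principle (the multiplicativity of the Gauss norm if $v$ is finite) gives $|f(x)-g(x)|\le2E^{-X\mu}\calM$ for $|x|\le R_0$.
\end{proof}

\subsection{Zero estimate}

Let $G=\Ga\times\Gm^s$ over $\C_v$, with coordinates $(z,y_1,\dots,y_s)$ and dimension $g=s+1$. The group law is written multiplicatively. Let $T,T_1,\dots,T_s$ be positive integers, and let $\mathcal R_k$ be the space spanned by the monomials $z^\sigma y_1^{x_1}\cdots y_s^{x_s}$ with $0\le\sigma\le kT$ and $-kT_i\le x_i\le kT_i$. For a connected algebraic subgroup $G'$ of dimension $g'$, put
$$
\calH(G')=g'!\,\lim_{k\to\infty}k^{-g'}\dim\bigl(\mathcal R_k|_{G'}\bigr).
$$
We need Philippon's theorem \cite{Ph}, in the form of \cite[Theorem 8.1]{Wa}.

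\begin{proposition}\label{P:zero}
Let $W$ be a subspace of the Lie algebra of $G$, let $\Sigma\subset G$ be a finite set containing the identity, and let $M\ge0$ be an integer. Suppose that a nonzero element of $\mathcal R_1$ vanishes, with all its derivatives of order $\le gM$ along $W$, at every product of $g$ elements of $\Sigma$. Then there is a connected algebraic subgroup $G'\ne G$ such that
$$
\binom{M+l}{l}\,\mathrm{Card}(\Sigma G'/G')\,\calH(G')\le\calH(G),
$$
where $l$ is the dimension of the image of $W$ in the Lie algebra of $G/G'$.
\end{proposition}

\section{A lattice of logarithms}\label{S:lattice}

Put $q=3$ if $v$ lies above $2$, and $q=2$ otherwise. Until \S\ref{S:main} we assume that $K$ contains the $q$--th roots of unity. Set
$$
N=n+1,\qquad J=1000DN,\qquad E=e^{\rho J},
$$
where $\rho=1$ if $v$ is infinite, and $\rho=\max\{1,-J^{-1}\log(4|\varpi|)\}$ if $v$ is finite with uniformizer $\varpi$. In the finite case $|\varpi|^{-1}\le\Nv\le|\varpi|^{-D}$. Hence, in both cases,
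\begin{equation}\label{E:rho}
\frac{\log\Nv}{2DJ}\le\rho\le2\log\Nv .
\end{equation}

A normed lattice $\Lambda$ of rank at most $N$ will be called {\it admissible} if it is an additive subgroup of $\C_v$ with the following three properties.
\begin{itemize}
\item[(A1)] Every $\lambda\in\Lambda$ satisfies $|\lambda|\le\|\lambda\|/E$ if $v$ is infinite, and $|\lambda|\le1/(4E)$ if $v$ is finite.
\item[(A2)] One has $e^\Lambda\subset K$, and there are numbers $\eta_w\ge0$ with $\sum_wd_w\eta_w\le1$ such that $\bigl|\log|e^\lambda|_w\bigr|\le\rho\,\eta_w\|\lambda\|$ for all $\lambda\in\Lambda$ and all $w$.
\item[(A3)] If $\lambda\in\Lambda$ and $e^\lambda$ is a $q$--th power in $K$, then $\lambda\in q\Lambda$.
\end{itemize}
A nonzero primitive sublattice of an admissible lattice is admissible.

\begin{lemma}\label{L:exist}
Suppose that $\xi$ is not a root of unity and that $|\xi-1|\le1/(4E)$. Let $\log\xi$ be given by the usual series. There is an admissible lattice $\Lambda$ containing $\log\xi$ with
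$$
\Theta^*(\Lambda)\le\kappa_5^n\,\Nv\,\Omega/\rho\qquad\hbox{and}\qquad\|\log\xi\|\le\kappa_5^n\,\rmh(\xi)/\rho .
$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of elements of $K^\times$ which have a positive power in $\langle\alpha_1,\dots,\alpha_n\rangle$. It lies in a group of $S$--units, so its quotient $\Gbar$ by torsion is a lattice. The rank $s$ of $\Gbar$ satisfies $1\le s\le n$. The functions $\log|\cdot|_w$ extend to linear forms $l_w$ on $\Gbar_\R$, and $\rmh=\frac12\sum d_w|l_w|$ is a norm on this space.

Choose $u_1,\dots,u_s\in\Gbar_\R$ with $\rmh(u_i)=1$ and with determinant of maximal absolute value. This value is at least $1/\Omega$, as one sees by trying $s$ independent vectors $\alpha_i/\rmh(\alpha_i)$. By Cramer's rule, $x=\sum x_iu_i$ satisfies $|x_i|\le\rmh(x)$. Put
$$
\|x\|_0=\kappa_4s\max_i|x_i|,\qquad\eta_w=\frac1{\kappa_4s}\sum_i|l_w(u_i)| .
$$
Then $\sum d_w\eta_w=2/\kappa_4\le1$ and
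$$
\kappa_4\rmh(x)\le\|x\|_0\le\kappa_4n\,\rmh(x),\qquad|l_w(x)|\le\eta_w\|x\|_0 .
$$
With this norm $\Gbar$ is a normed lattice, and
$$
\Theta(\Gbar)\le(\kappa_4s)^s\,\Omega/s!\le(e\kappa_4)^n\Omega .
$$

Let $\mathcal D$ be $\C$ if $v$ is infinite, and the disc $|\lambda|\le1/(4E)$ of $\C_v$ if $v$ is finite. Define
$$
\Lambda=\{\lambda\in\mathcal D\mid e^\lambda\in\Gamma\}.
$$
This group contains $\log\xi$. Suppose $\lambda\in\Lambda$ and $e^\lambda=x^q$ with $x\in K$. Then $e^{\lambda/q}$ is the product of $x$ by a $q$--th root of unity, so it lies in $\Gamma$; as $\lambda/q\in\mathcal D$, this proves (A3). It remains to define the norm.

\medskip
{\it Suppose $v$ finite.} The exponential is an isometric isomorphism from $\mathcal D$ onto $1+\mathcal D$, and it identifies $\Lambda$ with a sublattice of $\Gbar$. We take $\|\lambda\|=\|e^\lambda\|_0/\rho$. For $\lambda\ne0$, inequality (\ref{E:Liouville}) applied to $e^\lambda-1$ gives $\rmh(e^\lambda)\ge\rho J/D-1\ge\rho$, whence $\|\lambda\|\ge1$. Properties (A1) and (A2) are clear.

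The normalized valuation at $v$ is an integral form on $\Gbar$ of norm at most $D/\log\Nv\le2D$, because $d_v\eta_v\le1$. Its kernel $\Gbar_1$ contains the class of $\xi$, hence is not zero. By Lemma \ref{L:lattice}(b), or trivially if $\Gbar_1=\Gbar$, we have $\Theta(\Gbar_1)\le2nD\,\Theta(\Gbar)$. The index of $\Lambda$ in $\Gbar_1$ is at most $\Nv^k$, where $k$ is the least integer with $|\varpi|^k\le1/(4E)$. If $\rho>1$ then $k=1$, and if $\rho=1$ then $\Nv^{k-1}\le(4e^J)^D$. Therefore
$$
\Theta(\Lambda)\le2nD\,(4e^J)^D\,\Nv\,\Theta(\Gbar)/\rho,\qquad\|\log\xi\|\le\kappa_4n\,\rmh(\xi)/\rho .
$$

\medskip
{\it Suppose $v$ infinite.} The exponential induces a surjection $x\mapsto\overline x$ from $\Lambda$ onto $\Gbar$, with kernel $(2i\pi/w_K)\Z$. Thus $\Lambda$ has rank $s+1$. Let $\iota:\Lambda_\R\to\C$ be the $\R$--linear extension of the inclusion. With
$$
\|x\|=\max\{\|\overline x\|_0,\ \kappa_4E\,|\iota(x)|\},
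$$
$\Lambda$ is a normed lattice satisfying (A1) and (A2). Put $c=1/(2\kappa_4E)$. Since $\mathrm{Re}\,\iota(x)=l_v(\overline x)$, the unit ball contains the set defined by
$$
\|\overline x\|_0\le1,\qquad|l_v(\overline x)|\le c,\qquad|\mathrm{Im}\,\iota(x)|\le c .
$$
On the unit ball of $\Gbar$ we have $|l_v|\le\eta_v\le D$. By Brunn's theorem, the second condition therefore keeps at least the proportion $c/D$ of its volume. The third condition cuts each fibre in a segment of normalized length $cw_K/\pi$. Hence $\Theta(\Lambda)\le\pi Dc^{-2}\,\Theta(\Gbar)$. Finally $E|\log\xi|\le1\le\kappa_4\rmh(\xi)$, so that $\|\log\xi\|\le\kappa_4^2n\,\rmh(\xi)$.

\medskip
In both cases the lemma follows, since $J\le2000Dn$ and $\rho\le\Nv$.
\end{proof}

\begin{proposition}\label{P:main}
Let $\Lambda$ be an admissible lattice and let $\lambda_0$ be a primitive element of $\Lambda$ such that $e^{\lambda_0}$ is not a root of unity. Then, with $\Theta^*=\Theta^*(\Lambda)$,
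$$
\log|\lambda_0|\ge-\kappa_6^N\,\Theta^*\Bigl(\rho+\log\Bigl(e+\frac{\|\lambda_0\|}{\Theta^*}\Bigr)\Bigr).
$$
\end{proposition}

\section{Choice of the derivations and of the parameters}\label{S:param}

We begin the proof of Proposition \ref{P:main}. Its assertion becomes stronger when $\Theta^*$ decreases. If a proper primitive sublattice $\Lambda'$ contains $\lambda_0$ and has $\Theta^*(\Lambda')\le\Theta^*$, we may thus replace $\Lambda$ by $\Lambda'$. This lowers the rank, so after finitely many steps we have
\begin{equation}\label{E:min}
\Theta^*(\Lambda')>\Theta^*\quad\hbox{for every primitive $\Lambda'\ne\Lambda$ containing $\lambda_0$.}
\end{equation}
Let $r=m+1$ be the rank of $\Lambda$. Condition (\ref{E:min}) implies the hypothesis of Lemma \ref{L:forms}. We fix the forms $\phi=(\phi_1,\dots,\phi_m)$ given by this lemma; there are none if $r=1$.

Choose a linear form $\psi$ on $\Lambda$ with $\psi(\lambda_0)=1$. We take it with values in $\Z$ if $v$ is finite, and with values in $\R$ and of norm at most $1$ if $v$ is infinite (Hahn--Banach). Put $\varepsilon(\lambda)=\psi(\lambda)\lambda_0\in\C_v$. The homomorphism $\lambda\mapsto\lambda-\varepsilon(\lambda)$ from $\Lambda$ to $\C_v$ vanishes at $\lambda_0$. Hence there is a linear form $\mathcal L$ in $m$ variables over $\C_v$ such that
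\begin{equation}\label{E:split}
\lambda=\mathcal L(\phi(\lambda))+\varepsilon(\lambda),\qquad|\varepsilon(\lambda)|\le\|\lambda\|\,|\lambda_0|\qquad(\lambda\in\Lambda).
\end{equation}

Define
$$
H=\Bigl\lceil\frac1\rho\log\Bigl(e+\frac{\|\lambda_0\|}{\Theta^*}\Bigr)\Bigr\rceil,\qquad
X_0=J^2H,\qquad\mu_0=q^JJ^2\lceil\Theta^*\rceil,
$$
$$
L=12N\mu_0,\qquad T=LH,\qquad V=2\rho LX_0=2\rho J^2T,
$$
and, for $0\le j\le J$,
$$
X_j=q^jX_0,\qquad\mu_j=q^{-j}\mu_0,\qquad S_j=2q^{-j}L .
$$
The polynomials $\Delta_\sigma$ and the integer $\delta$ are those attached to this value of $H$. We have
\begin{equation}\label{E:balance}
\rho S_jX_j=V,\qquad41DV\le\mu_jX_j\log E\le42DV .
\end{equation}
Since $V=24NJ^4q^J\lceil\Theta^*\rceil\,\rho H$, Proposition \ref{P:main} will be proved once we derive a contradiction from
\begin{equation}\label{E:small}
|\lambda_0|\le\exp(-250D\,4^NV).
\end{equation}
We assume (\ref{E:small}) until the end of \S\ref{S:zero}.

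For $\tau\in\Z_{\ge0}^m$, let $|\tau|=\sum\tau_i$ and $Q_\tau(Y)=\prod_i\binom{Y_i}{\tau_i}$. Put $Z=13\cdot4^Nq^JEX_0$.

\begin{lemma}\label{L:sizes}
Let $\sigma\le T$, $k\le L$, $|\tau|\le L$ and $\lambda\in\Lambda$ with $\|\lambda\|\le2L$. Each of the following quantities is at most $e^V$:

{\rm(a)} the numbers $\delta^k$, $12L$ and $(T+1)(2L+1)^N$;

{\rm(b)} the modulus of $\Delta_\sigma^{[k]}(z)$ for $z\in\C$ of modulus at most $Z$, and, if $v$ is finite, $|\Delta_\sigma^{[k]}(z)|$ for $z\in\C_v$ with $|z|\le E$;

{\rm(c)} the ordinary absolute value of the integer $Q_\tau(\phi(\lambda))$.
\end{lemma}

\begin{proof}
Part (a) is clear, as $\delta^k\le4^T$. Part (b) follows from Lemma \ref{L:Delta} and from
$$
1+(Z+1)/H\le15\cdot4^N3^JJ^2E\le e^{3\rho J}.
$$
For (c), Lemma \ref{L:forms} gives $\|\phi_i\|\le\beta$ with $\beta=N^{3N}e^{\rho H}$. The $i$--th factor of $Q_\tau(\phi(\lambda))$ is then bounded by $((2\beta+1)L)^{\tau_i}/\tau_i!\le(2\beta+1)^{\tau_i}e^L$. The product is at most $(2\beta+1)^Le^{NL}\le e^{6N^2\rho T}$.
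\end{proof}

\section{The auxiliary functions}\label{S:aux}

Let $0\le j\le J$. A {\it family of level $j$} consists of polynomials
$$
P_\lambda=\sum_{\sigma=0}^Tc_{\sigma\lambda}\Delta_\sigma\qquad(\lambda\in\Lambda),
$$
subject to two conditions. First, the $c_{\sigma\lambda}$ are rational integers, not all zero, and the sum of their ordinary absolute values is at most $e^{6V}$. Second, the support $\{\lambda\mid P_\lambda\ne0\}$ has diameter at most $S_j$ and lies in the ball $\|\lambda\|\le S_j$.

For such a family, for $k\ge0$ and for $Q\in\C_v[Y_1,\dots,Y_m]$, we set
$$
f_{k,Q}(t)=\sum_\lambda P_\lambda^{[k]}(q^{J-j}t)\,Q(\phi(\lambda))\,e^{\lambda t}.
$$
We say that the family has the property $\calZ(X,M)$ if
$$
f_{k,Q}(1+qx)=0\qquad\hbox{for $x=0,\dots,X-1$ and $k+\deg Q\le M$.}
$$
By linearity it is enough to check this for the polynomials $Q_\tau$. We abbreviate $f_{k,Q_\tau}$ to $f_{k,\tau}$.

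\begin{lemma}\label{L:start}
There is a family of level $0$ with the property $\calZ(X_0,L)$.
\end{lemma}

\begin{proof}
The unknowns are the $c_{\sigma\lambda}$ with $\sigma\le T$ and $\|\lambda\|\le L$. By Lemmas \ref{L:lattice}(a) and \ref{L:sizes}(a), their number lies between $TL^r/(r!\,\Theta^*)$ and $e^V$. The number of equations is $X_0\binom{L+r}r\le X_0(2L)^r/r!$. The ratio of the first number to the second is at least
$$
\frac{T}{2^rX_0\Theta^*}=\frac{L}{2^rJ^2\Theta^*}\ge\frac{q^J}{2^N}\ge2D .
$$
The coefficients of the equation $\delta^kf_{k,\tau}(t)=0$ are the products of $e^{\lambda t}$ by rational integers bounded by $e^{3V}$, and $0<t\le3X_0$. By (A2), the height of a row is at most $3V+3\rho LX_0=9V/2$. Lemma \ref{L:Siegel} provides a nonzero solution bounded by $e^{5V}$.
\end{proof}

\section{Extrapolation}\label{S:extra}

In this section we fix a family of level $j$. Let $k+|\tau|\le L$, and let $t$ be a rational number with $q^{J-j}t\in\Z$ and $0<t\le3\cdot4^NX_j$. By Lemmas \ref{L:Delta}(a) and \ref{L:sizes}, the number $\delta^kf_{k,\tau}(t)$ is a linear combination of the $e^{\lambda t}$ with $\|\lambda\|\le S_j$, whose coefficients are integers with absolute values adding up to at most $e^{9V}$. It is thus algebraic, and (A2) and (\ref{E:balance}) give
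\begin{equation}\label{E:height}
\rmh\bigl(\delta^kf_{k,\tau}(t)\bigr)\le9V+\rho S_jt=(9+t/X_j)\,V .
\end{equation}

\begin{lemma}\label{L:small}
Suppose that the family has the property $\calZ(X,M)$, where $X=2^iX_j$ with $0\le i\le2N$, and $\mu_j\le M\le L$. Let $k+|\tau|\le M-\mu_j$. Then, for $x\in\Z[1/q]$ with $-2X\le x\le2X$,
$$
|\delta^kf_{k,\tau}(1+qx)|\le\exp(-18D\,2^iV).
$$
\end{lemma}

\begin{proof}
Write $t=1+qx$ and $f_{k,\tau}(t)=f(x)=\sum_\lambda u_\lambda(x)$, where $u_\lambda$ is the term of index $\lambda$. Let $R$ be as in Lemma \ref{L:Schwarz} and let $|x|\le R$. If $v$ is infinite, then $|t|\le13EX$ and $|q^{J-j}t|\le Z$, and (A1) gives $|e^{\lambda t}|\le e^{13S_jX}\le e^{13\cdot2^iV}$ on the support. If $v$ is finite, then $|t|\le E$ and $|\lambda t|\le1/4$, so the exponential series converges and $|e^{\lambda t}|=1$. In both cases, Lemma \ref{L:sizes} yields
$$
\sum_\lambda\ \sup_{|x|\le R}|u_\lambda(x)|\le\calM,\qquad\hbox{where }\calM=e^{21\cdot2^iV}.
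$$

Let $x_0\in\{0,\dots,X-1\}$ and $t_0=1+qx_0$. By (\ref{E:split}),
$$
\sum_\lambda u_\lambda(x)\,e^{-\varepsilon(\lambda)(t-t_0)}
=\sum_\lambda P_\lambda^{[k]}(q^{J-j}t)\,Q_\tau(\phi(\lambda))\,e^{\lambda t_0}\,e^{\mathcal L(\phi(\lambda))(t-t_0)} .
$$
The derivatives of order $\le\mu_j$ of the right side at $t_0$ are linear combinations of numbers $f_{k',Q}(t_0)$ with $k'+\deg Q\le M$, so they vanish. Consequently $f$ has the same derivatives of order $\le\mu_j$ at $x_0$ as $\sum u_\lambda(x)\bigl(1-e^{-\varepsilon(\lambda)(t-t_0)}\bigr)$. For $|x-x_0|\le1$, we deduce from (\ref{E:split}), (\ref{E:balance}) and (\ref{E:small}) that
$$
\bigl|1-e^{-\varepsilon(\lambda)(t-t_0)}\bigr|\le6|\varepsilon(\lambda)|\le12L\,|\lambda_0|\le E^{-5X\mu_j}.
$$
By Cauchy's inequalities, the hypothesis of Lemma \ref{L:Schwarz} holds with $\mu=\mu_j$. The points $x$ of the statement satisfy $|x|\le R_0$, because $q$ is a unit at $v$ when $v$ is finite. Using (\ref{E:balance}) again, we obtain
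$$
|\delta^kf(x)|\le3e^V\calM E^{-X\mu_j}\le\exp\bigl((23-41D)\,2^iV\bigr).
$$
\end{proof}

\begin{lemma}\label{L:double}
Under the hypotheses of Lemma \ref{L:small}, if $i<2N$, then the family has the property $\calZ(2X,M-\mu_j)$.
\end{lemma}

\begin{proof}
Let $x$ be an integer with $0\le x<2X$, and let $t=1+qx$, so that $t\le6X$. For $k+|\tau|\le M-\mu_j$, the number $\delta^kf_{k,\tau}(t)$ lies in $K$ and has height at most $15\cdot2^iV$ by (\ref{E:height}). Lemma \ref{L:small} and (\ref{E:Liouville}) force it to be zero.
\end{proof}

\section{Descent}\label{S:descent}

Put $M_0=L$ and $M_{j+1}=M_j-(2N+1)\mu_j$. Since $\sum\mu_j\le2\mu_0$, we have $M_j\ge L/2$ for $0\le j\le J$.

\begin{lemma}\label{L:descent}
Let $0\le j<J$. If a family of level $j$ has the property $\calZ(X_j,M_j)$, then some family of level $j+1$ has the property $\calZ(X_{j+1},M_{j+1})$.
\end{lemma}

\begin{proof}
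Applying Lemma \ref{L:double} for $i=0,\dots,2N-1$, we get $\calZ(4^NX_j,M_j-2N\mu_j)$. Let $t=1+qx$ with $x\in\Z$ and $0\le x<X_{j+1}$, and let $k+|\tau|\le M_{j+1}$. Then $0<t/q\le3X_j$. The number $\delta^kf_{k,\tau}(t/q)$ lies in the field $K'=K(e^{\Lambda/q})$, whose degree over $\Q$ is at most $Dq^r\le D4^N$. By (\ref{E:height}), its height is at most $12V$. By Lemma \ref{L:small} with $i=2N$, its absolute value is at most $\exp(-18D4^NV)$. Hence it is zero, by (\ref{E:Liouville}).

By (A3), the map $\Lambda/q\Lambda\to K^\times/K^{\times q}$ is injective, and $K$ contains the $q$--th roots of unity. Kummer theory shows that the numbers $e^{\lambda_1/q}$, where $\lambda_1$ runs through representatives of $\Lambda/q\Lambda$, are linearly independent over $K$. The class of $\lambda_1$ contributes to $f_{k,\tau}(t/q)$ the amount
$$
e^{\lambda_1t/q}\sum_{\lambda\in\Lambda}P^{[k]}_{\lambda_1+q\lambda}(q^{J-j-1}t)\,Q_\tau\bigl(\phi(\lambda_1)+q\phi(\lambda)\bigr)\,e^{\lambda t},
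$$
which belongs to $Ke^{\lambda_1/q}$ because $t\equiv1\pmod q$. Each of these contributions is therefore zero.

Take $\lambda_1$ in the support and put $\widetilde P_\lambda=P_{\lambda_1+q\lambda}$. The new support contains $0$ and has diameter at most $S_j/q$, so this is a family of level $j+1$. It has the property $\calZ(X_{j+1},M_{j+1})$, since the polynomials $Q_\tau(\phi(\lambda_1)+qY)$ with $|\tau|\le M_{j+1}-k$ span all polynomials of degree at most $M_{j+1}-k$.
\end{proof}

\section{End of the proof of Proposition \ref{P:main}}\label{S:zero}

Lemmas \ref{L:start} and \ref{L:descent} provide a family $(P_\lambda)$ of level $J$ with the property $\calZ(X_J,L/2)$. Let $\Lambda_1$ be the smallest primitive sublattice of $\Lambda$ containing its support, and let $s$ be the rank of $\Lambda_1$. If $s=0$, the nonzero polynomial $P_0$ has at least $X_JL/2>T$ zeros counted with multiplicity, which is impossible. Hence $s\ge1$.

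Identify $\Lambda_1$ with $\Z^s$ by a basis as in Lemma \ref{L:lattice}(c). Let $T_i$ be the largest absolute value of the $i$--th coordinate on the support. Then $T_i\ge1$ and $T_i\|\omega_i\|\le4^sS_J$. So the box $C=\prod[-T_i,T_i]$ lies in the ball of radius $8^NS_J$.

On $G=\Ga\times\Gm^s$, of dimension $g=s+1\le2N$, consider the nonzero polynomial and the point
$$
F(z,y)=\sum_\lambda P_\lambda(z)\,y^\lambda\in\mathcal R_1,\qquad\gamma=(1,e^{\omega_1},\dots,e^{\omega_s}).
$$
Let $W$ be spanned by $\partial/\partial z$ and by the $m$ derivations $y^\lambda\mapsto\phi_i(\lambda)y^\lambda$. The property $\calZ(X_J,L/2)$ says that the derivatives of $F$ of order $\le L/2$ along $W$ vanish at $\gamma^{1+qx}$ for $0\le x<X_J$. We apply Proposition \ref{P:zero} to the translate of $F$ by $\gamma$, with
$$
M=\lfloor L/(2g)\rfloor,\qquad\Sigma=\{\gamma^{qx}\mid x\in\Z,\ 0\le x\le(X_J-1)/g\}.
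$$

The resulting subgroup $G'$ is the product of $\{0\}$ or $\Ga$ by a subtorus. This subtorus is defined by the equations $y^\lambda=1$ for $\lambda$ in a primitive sublattice $\Lambda'$ of $\Lambda_1$, of rank $r'$ say. Put $\chi=1$ if the first factor is $\{0\}$, and $\chi=0$ otherwise. Put $\chi'=1$ if $\lambda_0\in\Lambda'$, and $\chi'=0$ otherwise. We have $\chi+r'\ge1$. As the common kernel of the $\phi_i$ is $\Z\lambda_0$, we also have
$$
l=\chi+r'-\chi',\qquad\binom{M+l}l\ge\Bigl(\frac L{2g^2}\Bigr)^l .
$$

Let us estimate $\calH(G')$. The dimension of $\mathcal R_k|_{G'}$ is $(kT+1)^{1-\chi}$ times the number of classes of $\Lambda_1$ modulo $\Lambda'$ which meet $kC$. Each class has at most $\mathrm{Card}(\Lambda'\cap2kC)$ points in $kC$. Letting $k\to\infty$ and using Lemma \ref{L:lattice}(a), we find
$$
\frac{\calH(G)}{\calH(G')}\le g^{\chi+r'}\,T^\chi\,2^{r'}\,\vol(C\cap\Lambda'_\R)
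\le g^{\chi+r'}\,T^\chi\,\frac{(4\cdot8^NS_J)^{r'}}{\Theta^*(\Lambda')},
$$
where the volume and $\Theta^*(\Lambda')$ are read as $1$ if $r'=0$. Recall that $T=LH$ and $S_J=2L/q^J$. Proposition \ref{P:zero} now gives
\begin{equation}\label{E:obstruction}
\mathrm{Card}(\Sigma G'/G')\le\frac{(2g^3H)^\chi\,L^{\chi'}\,\theta^{r'}}{\Theta^*(\Lambda')},
\qquad\hbox{where}\quad\theta=\frac{16g^38^N}{q^J}\le2^{-900N}.
\end{equation}
If $\chi=1$, the function $z$ separates the points of $\Sigma$ modulo $G'$. If $\chi'=1$, so does $y^{\lambda_0}$, because $e^{\lambda_0}$ is not a root of unity. In these two cases the left side of (\ref{E:obstruction}) is at least $X_J/g=q^JJ^2H/g$. There are three possibilities.

\begin{itemize}
\item If $\chi=\chi'=0$, then $r'\ge1$ and (\ref{E:obstruction}) gives $1\le\theta$, which is false.
\item If $\chi=1$ and $\chi'=0$, it gives $q^JJ^2\le2g^4$, which is false.
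\item If $\chi'=1$, then $r'\ge1$. Since $L\le24Nq^JJ^2\Theta^*$, it gives
$$
\Theta^*(\Lambda')\le48Ng^4\theta\,\Theta^*<\Theta^*.
$$
This is absurd if $\Lambda'=\Lambda$, and it contradicts (\ref{E:min}) otherwise.
\end{itemize}
Thus (\ref{E:small}) cannot hold, and Proposition \ref{P:main} is established.\qed

\section{Proof of the main result}\label{S:main}

\begin{proof}[Proof of Theorem \ref{Th}]
If $v$ lies above $2$, we replace $K$ by $K(\sqrt{-3})$ and $v$ by a place above it. The degree is at most doubled, and $\Nv\le4^D$ before and after this change, so only the value of $\kappa_1$ is affected. We may therefore use the notation and the results of \S\ref{S:lattice}. Put
$$
Y=\log\Bigl(\Nv+\frac{\rmh(\xi)}\Omega\Bigr),\qquad U=\frac{\Nv}{\log\Nv}\,\Omega\,Y .
$$
Then $U\ge\max\{\Omega,Y\}$, and $\rho\le2Y$ by (\ref{E:rho}).

If $\xi$ is a root of unity, then $|\xi-1|\ge2^{-D}$ by (\ref{E:Liouville}). If $|\xi-1|>1/(4E)$, then $\log|\xi-1|>-4JU$. In the remaining case, let $\Lambda$ be given by Lemma \ref{L:exist}, and write $\log\xi=b\lambda_0$ with $\lambda_0$ primitive and $b$ a positive integer. Both $b$ and $\|\lambda_0\|$ are at most $\kappa_5^n\rmh(\xi)/\rho$. By Proposition \ref{P:main}, by the monotonicity of its bound in $\Theta^*$ and by (\ref{E:rho}),
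$$
-\log|\lambda_0|\le\kappa_6^N\kappa_5^n\,\frac{\Nv\Omega}\rho\Bigl(\rho+\log\Bigl(e+\frac{\rmh(\xi)}{\Nv\Omega}\Bigr)\Bigr)
\le10DJ\,\kappa_6^N\kappa_5^n\,U ;
$$
here we have bounded the last logarithm by $3Y$. Moreover
$$
\log b\le n\log\kappa_5+\log\Omega+Y\le(n\log\kappa_5+2)\,U .
$$
The theorem follows from $|\xi-1|\ge|\log\xi|/2\ge|\lambda_0|/(2b)$.
\end{proof}

\section{Proofs of Corollaries \ref{Cor1} and \ref{Cor2}}\label{S:cor}

Since $\log(\Nv+y)=\log\Nv+\log(1+y/\Nv)$, Theorem \ref{Th} implies
\begin{equation}\label{E:weak}
-\log|\xi-1|_v\le3\kappa_1^n\,\Nv\Omega\,\log\Bigl(e+\frac{\rmh(\xi)}{\Nv\Omega}\Bigr).
\end{equation}

\begin{proof}[Proof of Corollary \ref{Cor1}]
We have
$$
\frac{\rmh(\xi)}\Omega\le\sum_{j=1}^n\frac{|b_j|h_j}\Omega\le\frac{|b_n|}{h_1}+\sum_{j<n}\frac{|b_j|}{h_n}\cdotp
$$
This is at most $nB'$, and at most $n\max\{3,B/h_n\}$ when $|b_n|=1$. We insert these bounds in (\ref{E:weak}), and for (b) we use $\Nv\le p^D$.
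\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
Put $u=\alpha x$. Since $\max\{\rmh(x),\rmh(y)\}\le\rmh(u)+2h_0$, it is enough to bound $\rmh(u)$. By \cite[Lemma 1]{BGy}, there are fundamental $S$--units $\epsilon_1,\dots,\epsilon_{s-1}$ with $\prod\rmh(\epsilon_i)\le2\,((s-1)!)^2R_S$. Put
$$
\Omega_0=2h_0\prod_{i=1}^{s-1}\max\{1,\rmh(\epsilon_i)\},\qquad\hbox{so that}\quad 2h_0\le\Omega_0\le4\kappa_4^ss^{2s}R_Sh_0 .
$$
We may suppose $\rmh(u)>4h_0$.

We select a place by the argument of Le Fourn \cite{LF}. Let $\vartheta$ be one of the numbers $u$, $1-u$, $1/u$. The places outside $S$ contribute at most $h_0$ to $\rmh(1/\vartheta)$, and $\rmh(1/\vartheta)\ge\rmh(u)-h_0$. Hence there is a place $v\in S$ with
$$
-\log|\vartheta|_v\ge\rmh(u)/(2s).
$$
A finite place can serve for only one of the three values of $\vartheta$. We may therefore choose $\vartheta$ and $v$ so that $\Nv\le P$.

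The number $\xi=1-\vartheta$ is $\beta y$, $\alpha x$ or $-\beta y/(\alpha x)$. It lies in the group generated by $\epsilon_1,\dots,\epsilon_{s-1}$ and one further element of height at most $2h_0$, and $\rmh(\xi)\le2\rmh(u)$. The right side of (\ref{E:weak}) increases with $\Nv\Omega$. Thus $t=\rmh(u)/(P\Omega_0)$ satisfies $t\le6s\kappa_1^s\log(e+2t)$. This gives $t\le\kappa_7^s$, and the corollary follows.
\end{proof}

\end{document}
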